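\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\dd}{{\mathrm{d}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Localization via peaks of solutions]{Localization for the One-Dimensional Anderson Model\\ via Peaks of Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

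\begin{abstract}
We give a short proof of spectral localization for the one-dimensional Anderson model with an arbitrary nondegenerate, compactly supported single-site distribution. Beyond textbook analysis and probability, it uses only Schnol's theorem on generalized eigenfunctions. It does not use Furstenberg's theorem, a large deviation theorem for the Lyapunov exponent, a Wegner estimate, or Green functions. The new step is deterministic: around an approximate local maximum of a solution there is a long interval whose transfer matrix has small norm. Because of this, a crude lower bound on the growth of the transfer matrices is enough, and we prove such a bound directly. A brief additional argument gives the exact decay rate of the eigenfunctions and exponential dynamical localization.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Goal in Brief}

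Let $\widetilde\mu$ be a probability measure on $\R$ whose support $\CA$ is compact and has at least two points. Put $(\Omega,\mu)=(\CA^\Z,\widetilde\mu^{\Z})$, and for $\omega\in\Omega$ define an operator on $\ell^2(\Z)$ by
\[
[H_\omega\psi](n)=\psi(n+1)+\psi(n-1)+\omega_n\psi(n).
\]
Our aim is a simple proof of the following theorem of Carmona, Klein and Martinelli \cite{CKM}. In this form it is the main theorem of Bucaj, Damanik, Fillman, Gerbuz, VandenBoom, Wang and Zhang \cite[Theorem~1.1]{BDF}.

\begin{theorem}[spectral localization]\label{t:main}
For $\mu$-almost every $\omega$, the operator $H_\omega$ has pure point spectrum and all of its eigenfunctions decay exponentially.
\end{theorem}

No regularity of $\widetilde\mu$ is assumed, so Bernoulli potentials are included. The whole proof is contained in Sections~\ref{s:growth}--\ref{s:loc}.

\subsection{What This Paper Simplifies}

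Consider the difference equation
\begin{equation}\label{eq:eve}
u(n+1)+u(n-1)+\omega_nu(n)=Eu(n),\qquad n\in\Z,
\end{equation}
with $E\in\R$. Let $M_n^E(\omega)\in\SL(2,\R)$ be the transfer matrix, which sends $(u(0),u(-1))^\top$ to $(u(n),u(n-1))^\top$. Writing $\E$ for integration against $\mu$, the Lyapunov exponent is
\[
L(E)=\lim_{n\to\infty}\frac1n\,\E\log\|M_n^E\|.
\]

The usual route from transfer matrices to localization passes through the Green function of a finite box. Its entries are quotients of entries of transfer matrices, so a lower bound on the norms of these matrices does not directly control it. One supplements the lower bound either by an upper bound with nearly the same exponential rate or by a Wegner estimate. This is where large deviation theorems at the exact rate $L(E)$, and with them the theory of random matrix products, enter the recent proofs.

We show that a lower bound on norms at \emph{any} positive rate is enough, if it fails with exponentially small probability. The reason is the elementary Proposition~\ref{p:peak}: wherever a solution has a peak, there is a long interval on which the lower bound is violated. A lower bound with an unspecified rate is in turn easy to prove from scratch. As a result, the Lyapunov exponent does not appear in our proof of Theorem~\ref{t:main}.

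The one result from spectral theory that we quote is deterministic. A nonzero, real, polynomially bounded solution of \eqref{eq:eve} is called a \emph{generalized eigenfunction}, and $\CG(H_\omega)$ denotes the set of energies at which there is one.

\begin{theorem}[Schnol; see {\cite[Section~7]{Kirsch}}]\label{t:schnol}
For every bounded real sequence $\omega$, we have $\CG(H_\omega)\subseteq\sigma(H_\omega)$, and every spectral measure of $H_\omega$ gives zero weight to $\R\setminus\CG(H_\omega)$.
\end{theorem}

The sharp rates obtained in \cite{BDF} are not lost. They can be recovered after localization has been proved, with Hoeffding's inequality as the only further tool.

\begin{theorem}[Lyapunov behavior]\label{t:lyap}
For $\mu$-almost every $\omega$, every $E\in\CG(H_\omega)$, and every generalized eigenfunction $u$ at energy $E$,
\[
\lim_{|n|\to\infty}\frac1{|n|}\log\|M_n^E(\omega)\|
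=-\lim_{|n|\to\infty}\frac1{|n|}\log\sqrt{u(n)^2+u(n-1)^2}
=L(E).
\]
\end{theorem}

\begin{theorem}[exponential dynamical localization]\label{t:DL}
The number $\gamma=\inf_{E\in\R}L(E)$ is positive. For $\mu$-almost every $\omega$, all $\epsilon>0$, and all $0<\beta<\gamma$, there is a constant $C_{\omega,\beta,\epsilon}$ such that
\[
\sup_{t\in\R}|\langle\delta_n,e^{-itH_\omega}\delta_m\rangle|
\le C_{\omega,\beta,\epsilon}\,e^{\epsilon|m|}e^{-\beta|n-m|},\qquad m,n\in\Z.
\]
\end{theorem}

We do not treat CMV matrices, which are also considered in \cite{BDF}.

\subsection{Background and Earlier Proofs}

For sufficiently regular $\widetilde\mu$, localization follows from the method of Kunz and Souillard \cite{KS} or from spectral averaging \cite{SW}. Neither applies to Bernoulli potentials. The first proofs that do, in \cite{CKM} and in the paper of Shubin, Vakilian and Wolff \cite{SVW}, establish a Wegner estimate and then invoke multi-scale analysis. Several later proofs avoid multi-scale analysis. All of the following start from positivity of the Lyapunov exponent, that is, from Furstenberg's theorem \cite{F}.

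\begin{itemize}
\item The proof in \cite{BDF}, modeled on the work of Bourgain and Schlag \cite{BS}, goes through a uniform large deviation theorem, H\"older continuity of $L$, Green function estimates, and the Avalanche Principle.
\item Gorodetski and Kleptsyn \cite{GK} use large deviation estimates and a detailed analysis of how the projective dynamics depends on the energy.
\item Jitomirskaya and Zhu \cite{JZ} give a short argument with Green functions. Its inputs are Tsay's uniform large deviation theorem for matrix entries \cite{Tsay} and the Craig--Simon upper bound \cite{CS}.
\item Macera and Sodin \cite{MS}, whose proof also covers strips, use continuity of $L$, a uniform large deviation theorem, and a Wegner-type bound on the Green function.
\end{itemize}

The last two are the shortest proofs we know of, and \cite{MS} is the closest to ours. Both quote the large deviation theorem from the literature. The argument below dispenses with the inputs just listed and does not replace them by other quoted theorems.

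Several of our ingredients are borrowed. Deducing exponential growth from a norm bound for an averaged unitary representation goes back to Furstenberg \cite{F} and Virtser \cite{V}; see also Goldsheid \cite{G}. Bounds like Lemma~\ref{l:gap} were applied to the Anderson model in \cite{SVW}. Our proof of that lemma is a version of the classical ping-pong argument for two shears. The endpoint argument in Lemma~\ref{l:double} is taken from the proof of \cite[Proposition~2.1]{MS}, where it is applied to Green functions. The final passage from an estimate on two boxes to localization follows von Dreifus and Klein \cite{vDK}. In Section~\ref{s:sharp}, the average over $N^2$ blocks of length $N$ is adapted from \cite[Section~5]{BDF}, and the deduction of dynamical localization follows \cite{dRJLS}.

What we believe to be new is Proposition~\ref{p:peak} and its use in place of Green function estimates. It can be viewed as a finite-volume relative of the fact that uniform exponential growth of an $\SL(2,\R)$ cocycle implies uniform hyperbolicity \cite[Proposition~2]{Y}. Compare also the cancellation in long matrix products described in \cite{GK}.

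\subsection{Outline of the Argument}

Call an interval \emph{resonant} at $E$ if its transfer matrix fails to grow at a certain small exponential rate. In Section~\ref{s:growth} we show that, at a fixed energy, a long interval is very unlikely to be resonant. In Section~\ref{s:peaks} we show that every peak of a solution produces a long resonant interval. In Section~\ref{s:loc} we show that two disjoint long intervals are very unlikely to be resonant at any common energy. A generalized eigenfunction has a peak at the origin on every large scale, so it cannot have another one far away, and this gives exponential decay.

Section~\ref{s:sharp} contains the proofs of Theorems~\ref{t:lyap} and~\ref{t:DL}. It is not needed for Theorem~\ref{t:main}.

\section{Exponential Growth of the Transfer Matrices}\label{s:growth}

Intervals of sites are subsets of $\Z$. For $I=[a,b)$ with $|I|=b-a\ge1$, put
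\[
M_I^E=M^E(\omega_{b-1})\cdots M^E(\omega_a),\qquad
M^E(\alpha)=\begin{bmatrix}E-\alpha&-1\\1&0\end{bmatrix},
\]
so that $M_n^E=M^E_{[0,n)}$ for $n\ge1$. For $2\times2$ matrices we always use the Hilbert--Schmidt norm. It is submultiplicative, it dominates the operator norm, and it satisfies $\|M^{-1}\|=\|M\|\ge\sqrt2$ on $\SL(2,\R)$. Constants depend only on $\widetilde\mu$ unless we indicate otherwise.

\begin{prop}\label{p:growth}
There is $c>0$ such that $\E\big[\|M_n^E\|^{-1}\big]\le e^{-2cn}$ for all $E\in\R$ and $n\ge1$.
\end{prop}

For $M\in\SL(2,\R)$, let $U(M)f=f\circ M^{-1}$. This is a unitary operator on the real Hilbert space $L^2(\R^2)$, and $U(MM')=U(M)U(M')$. Define
\[
S_t=U\left(\begin{bmatrix}1&t\\0&1\end{bmatrix}\right),\qquad
R=U\left(\begin{bmatrix}0&-1\\1&0\end{bmatrix}\right),\qquad
Q=\E\,S_{-\omega_0}.
\]
Then $U(M^E(\alpha))=S_{E-\alpha}R$ and $\|Q\|_{\op}\le1$. Since the shears $S_t$ commute with one another, $Q$ commutes with each $S_t$ and with $Q^*$.

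\begin{lemma}\label{l:cone}
Let $Y=\{(x,y)\in\R^2:|x|<|y|\}$. If $\|f_k\|_2\le1$ and $\|Qf_k\|_2\to1$, then $\|\chi_Yf_k\|_2\to0$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsequences, so it suffices to prove the conclusion along a subsequence. By independence,
\[
\E\,\|S_{-\omega_0}f_k-S_{-\omega_1}f_k\|_2^2=2\|f_k\|_2^2-2\|Qf_k\|_2^2\to0.
\]
Pass to a subsequence along which the integrand tends to zero almost surely. Since $\omega_0\ne\omega_1$ with positive probability, there is $t\ne0$ with $\|S_tf_k-f_k\|_2\to0$. The same is then true for every integer multiple of $t$, so we may assume $t\ge2$.

The shear with parameter $jt$ maps $Y$ onto $Y_j=\{(x,y):|x-jty|<|y|\}$. Hence, for each fixed $j\in\Z$,
\[
\|\chi_Yf_k\|_2=\|\chi_{Y_j}S_{jt}f_k\|_2=\|\chi_{Y_j}f_k\|_2+o(1).
\]
The sets $Y_j$ are disjoint because $t\ge2$. Squaring and summing over $1\le j\le m$ gives $m\|\chi_Yf_k\|_2^2\le1+o(1)$, and $m$ is arbitrary.
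\end{proof}

\begin{lemma}\label{l:gap}
We have $\|QRQ\|_{\op}<1$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $g_k$ such that $f_k=Qg_k$ satisfies $\|QRf_k\|_2\to1$. In particular $\|f_k\|_2\to1$. Since $Q$ commutes with $Q^*$, we also have
\[
\|Qf_k\|_2=\|Q^*f_k\|_2\ge\langle Q^*f_k,g_k\rangle=\|f_k\|_2^2\to1.
\]
Thus Lemma~\ref{l:cone} applies to both $f_k$ and $Rf_k$. A quarter turn exchanges $Y$ with its complement, up to a null set. Therefore $\|f_k\|_2^2=\|\chi_Yf_k\|_2^2+\|\chi_YRf_k\|_2^2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:growth}]
Let $\rho=\max\{\frac12,\|QRQ\|_{\op}\}<1$. By independence, $\E\,U(M_n^E)=(S_EQR)^n$. Since $(S_EQR)^2=S_E(QRQ)S_ER$, we get $\|\E\,U(M_n^E)\|_{\op}\le\rho^{\lfloor n/2\rfloor}$.

We test this bound on the Gaussian $\phi(v)=\pi^{-1/2}e^{-|v|^2/2}$, which is a unit vector. For $M\in\SL(2,\R)$,
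\[
\langle U(M)\phi,\phi\rangle
=\frac1\pi\int_{\R^2}e^{-(|v|^2+|Mv|^2)/2}\,\dd v
=\frac{2}{\sqrt{\det(\mathbb I+M^\top M)}}
=\frac2{\sqrt{2+\|M\|^2}}
\ge\frac{\sqrt2}{\|M\|}.
\]
Hence $\E\big[\|M_n^E\|^{-1}\big]\le2^{-1/2}\rho^{\lfloor n/2\rfloor}\le\rho^{n/2}$, and we take $c=-\frac14\log\rho$.
\end{proof}

\begin{defi}
With $c$ as in Proposition~\ref{p:growth}, an interval $I$ is \emph{resonant at $E$} if $\|M_I^E\|\le e^{c|I|}$.
\end{defi}

By Markov's inequality and translation invariance,
\begin{equation}\label{eq:single}
\mu\{\omega: I\text{ is resonant at }E\}\le e^{-c|I|}\qquad\text{for every }I\text{ and every }E\in\R.
\end{equation}

\section{Estimating Transfer Matrices by a Single Solution}\label{s:peaks}

In this section $\omega\in\Omega$ is arbitrary. Let $\kappa=2+\max_{\alpha\in\CA}|\alpha|$, so that $\hat\Sigma=[-\kappa,\kappa]\subset\R$ contains the spectrum of every $H_\omega$, and put
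\[
\Gamma=\max\{\|M^E(\alpha)\|:E\in\hat\Sigma,\ \alpha\in\CA\}\ge2.
\]
From now on, a \emph{solution} is a nonzero real solution $u$ of \eqref{eq:eve} at some energy $E\in\hat\Sigma$. Given a solution, we write
\[
\vec u_j=(u(j),u(j-1))^\top,\qquad r_j=|\vec u_j|>0.
\]
Since $\vec u_{j+1}=M^E(\omega_j)\vec u_j$, we have
\begin{equation}\label{eq:step}
r_i\le\Gamma^{|i-j|}r_j\qquad\text{for all }i,j\in\Z.
\end{equation}

The following lemma is the classical reduction of order, written in matrix form.

\begin{lemma}\label{l:order}
For every solution at energy $E$ and every interval $I=[a,b)$,
\begin{equation}\label{eq:order}
\|M_I^E\|\le2\Gamma|I|\cdot\frac{r_ar_b}{\min_{a\le j\le b}r_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $O_j$ be the rotation that takes $(1,0)^\top$ to $\vec u_j/r_j$. As $\det M^E(\omega_j)=1$,
\[
O_{j+1}^{-1}M^E(\omega_j)O_j=\begin{bmatrix}r_{j+1}/r_j&t_j\\0&r_j/r_{j+1}\end{bmatrix}
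\qquad\text{with }|t_j|\le\Gamma.
\]
Multiplying these matrices, we find
\[
O_b^{-1}M_I^EO_a=r_ar_b\begin{bmatrix}r_a^{-2}&\sum_{j=a}^{b-1}t_j/(r_jr_{j+1})\\[2pt]0&r_b^{-2}\end{bmatrix}.
\]
Now bound the norm by the sum of the absolute values of the entries, and use $2\le\Gamma|I|$.
\end{proof}

In particular, if $r$ rises above some level and later returns to it, then the transfer matrix across this excursion has norm at most linear in its length, however high $r$ climbs in between. This observation drives the proof. Fix $\tau\in(0,1)$ so small that $\Gamma^{4\tau}\le e^{c/2}$.

\begin{defi}
Let $n\ge1$ be an integer. A site $x\in\Z$ is an \emph{$n$-peak} of a solution if
\[
\max_{|j-x|\le n}r_j\le\Gamma^{\tau n}r_x.
\]
\end{defi}

\begin{prop}[peaks force resonances]\label{p:peak}
There is $n_0$, depending only on $\widetilde\mu$, with the following property. If $n\ge n_0$ and $x$ is an $n$-peak of a solution at energy $E$, then some interval $I\subseteq[x-n,x+n)$ with $|I|\ge\tau n$ is resonant at $E$.
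\end{prop}

\begin{proof}
Normalize the solution so that $r_x=1$. Let $[a,b]$ be the largest interval with $x\in[a,b]\subseteq[x-n,x+n]$ on which $r_j\ge\Gamma^{-\tau n}$, and let $I=[a,b)$. By \eqref{eq:step}, we have $|I|\ge2\lfloor\tau n\rfloor\ge\tau n$ once $\tau n\ge1$. We estimate the fraction in \eqref{eq:order}, whose denominator is at least $\Gamma^{-2\tau n}$.

If $|I|<n$, then $[a,b]$ contains neither $x-n$ nor $x+n$. By maximality, $r_{a-1}$ and $r_{b+1}$ are less than $\Gamma^{-\tau n}$. Hence $r_a,r_b\le\Gamma^{1-\tau n}$, and the fraction is at most $\Gamma^2$.

If $|I|\ge n$, we use that $r_a,r_b\le\Gamma^{\tau n}$, since $x$ is an $n$-peak. The fraction is then at most $\Gamma^{4\tau n}\le e^{c|I|/2}$.

In both cases $\|M_I^E\|\le2\Gamma^3|I|e^{c|I|/2}$. Since $|I|\ge\tau n_0$, this is at most $e^{c|I|}$ if $n_0$ is large enough.
\end{proof}

\section{Double Resonances and the Proof of Spectral Localization}\label{s:loc}

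We now pass from the fixed-energy bound \eqref{eq:single} to a statement about all energies, using the endpoint argument of \cite{MS}.\footnote{The events in this section are projections to $\Omega$ of closed subsets of $\Omega\times\R$ or of $\Omega\times\hat\Sigma\times\mathbb S^1$, where the last factor records $\vec u_0/r_0$. They are therefore $\sigma$-compact, and in particular measurable.}

\begin{lemma}[elimination of double resonances]\label{l:double}
If $I$ and $J$ are disjoint intervals, then
\[
\mu\{\omega:I\text{ and }J\text{ are resonant at a common energy }E\in\R\}\le2|I|e^{-c|J|}+2|J|e^{-c|I|}.
\]
\end{lemma}

\begin{proof}
The function $p_I(E)=\|M_I^E\|^2-e^{2c|I|}$ is a monic polynomial of degree $2|I|$ whose coefficients depend only on $(\omega_j)_{j\in I}$. The common resonant energies form the compact set $\{p_I\le0\}\cap\{p_J\le0\}$. If this set is nonempty, its least element is a zero of $p_I$ or of $p_J$. So either $J$ is resonant at a real zero of $p_I$, or $I$ is resonant at a real zero of $p_J$.

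Conditioning on $(\omega_j)_{j\in I}$ fixes the at most $2|I|$ real zeros of $p_I$ and does not change the distribution of $(\omega_j)_{j\in J}$. By \eqref{eq:single}, the first alternative therefore has probability at most $2|I|e^{-c|J|}$. The second is symmetric.
\end{proof}

Let $\CD(x,y,n)$ be the set of $\omega$ for which some solution, at any energy in $\hat\Sigma$, has $n$-peaks at both $x$ and $y$.

\begin{prop}\label{p:two}
There are $C,\eta>0$ such that $\mu(\CD(x,y,n))\le Ce^{-\eta n}$ whenever $n\ge1$ and $|x-y|\ge2n$.
\end{prop}

\begin{proof}
We may assume $n\ge n_0$. The intervals $[x-n,x+n)$ and $[y-n,y+n)$ are disjoint. By Proposition~\ref{p:peak}, for $\omega\in\CD(x,y,n)$ they contain subintervals $I$ and $J$ of length at least $\tau n$ that are resonant at a common energy. There are at most $(2n)^4$ pairs $(I,J)$, and by Lemma~\ref{l:double} each contributes probability at most $8ne^{-c\tau n}$.
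\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $|x|\ge2$, put $n_x=\lfloor|x|/2\rfloor$. By Proposition~\ref{p:two} and the Borel--Cantelli lemma, almost every $\omega$ belongs to only finitely many of the sets $\CD(0,x,n_x)$. Fix such an $\omega$, and let $u$ be any generalized eigenfunction of $H_\omega$. Its energy lies in $\hat\Sigma$ by Theorem~\ref{t:schnol}.

Since $r_0>0$ and $r$ is polynomially bounded, $0$ is an $n$-peak of $u$ for all large $n$. Hence, for all large $|x|$, the site $x$ is not an $n_x$-peak of $u$, and so
\[
|u(x)|\le r_x<\Gamma^{-\tau n_x}\max_{|j|\le2|x|}r_j.
\]
The maximum grows at most polynomially in $|x|$. Thus every generalized eigenfunction decays exponentially.

In particular, $\CG(H_\omega)$ consists of eigenvalues, and $H_\omega$ has pure point spectrum by Theorem~\ref{t:schnol}. The real and imaginary parts of any eigenfunction are bounded and satisfy \eqref{eq:eve}, so they decay exponentially.
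\end{proof}

\section{Lyapunov Behavior and Exponential Dynamical Localization}\label{s:sharp}

Put $L_N(E)=\frac1N\E\log\|M_N^E\|$. By subadditivity, $L(E)=\lim_NL_N(E)=\inf_NL_N(E)$. Proposition~\ref{p:growth} and Jensen's inequality give $L_N(E)\ge2c$, and hence $\gamma\ge2c>0$. On $\hat\Sigma$ we also have $L_N\le\log\Gamma$.

Eigenfunctions in this section are real. A \emph{center} of an eigenfunction is a site $\zeta$ at which $r$ attains its maximum. We write $T$ for the shift $(T\omega)_j=\omega_{j+1}$, so that $M_n^E(T^\zeta\omega)$ sends $\vec u_\zeta$ to $\vec u_{\zeta+n}$. Both remaining theorems follow from the next one.

\begin{theorem}[profile of the eigenfunctions]\label{t:profile}
For almost every $\omega$ there is $C_\omega\ge1$ with the following property. Let $u$ be an eigenfunction of $H_\omega$ with eigenvalue $E$ and center $\zeta$, and let $n\in\Z$ satisfy
\[
N:=\lfloor|n|^{1/3}\rfloor\ge\max\{C_\omega,\log^2(1+|\zeta|)\}.
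\]
Then each of $\log(r_\zeta/r_{\zeta+n})$ and $\log\|M_n^E(T^\zeta\omega)\|$ differs from $|n|L_N(E)$ by at most $C_\omega|n|^{11/12}$.
\end{theorem}

The idea is that $r$ is nearly decreasing to the right of $\zeta$, since there is no second peak. Lemma~\ref{l:order} then says that $\|M^E_{[a,b)}\|$ is roughly $r_a/r_b$. So the logarithms of the norms of consecutive blocks nearly add up, and we are left with a sum of independent random variables.

\begin{lemma}\label{l:mono}
For almost every $\omega$ there is $K_\omega$ such that every eigenfunction with center $\zeta$ satisfies
\[
r_i\le(2+|\zeta|+|j|)^{K_\omega}\,r_j\qquad\text{whenever }\zeta\le j\le i.
\]
\end{lemma}

\begin{proof}
The bounds of Proposition~\ref{p:two} are summable over the triples $(x,y,n)$ with $|x-y|\ge2n$ and $\eta n\ge3\log(2+|x|+|y|)$. By the Borel--Cantelli lemma, for almost every $\omega$ there is $K=K(\omega)$ such that
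\[
\omega\in\CD(x,y,n)\ \text{ and }\ |x-y|\ge2n\quad\Longrightarrow\quad n\le K\log(2+|x|+|y|).
\]
Let $j+d$ be a site at which $r$ attains its maximum over $[j,\infty)$. If $d\ge2$, then $\zeta$ and $j+d$ are both $\lfloor d/2\rfloor$-peaks, and their distance is at least $d$. So in all cases
\[
d\le1+2K\log(2+|\zeta|+|j|+d)\le1+2K\log(2+|\zeta|+|j|)+2K\log(1+d).
\]
It follows that $d\le K'\log(2+|\zeta|+|j|)$, where $K'$ depends only on $K$. Finally, $r_i\le r_{j+d}\le\Gamma^dr_j$ by \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{l:blocks}
Let
\[
F_N(\zeta,E)=\sum_{k=0}^{N^2-1}\log\big\|M^E_{[\zeta+kN,\,\zeta+(k+1)N)}\big\|.
\]
For almost every $\omega$ and all sufficiently large $N$, depending on $\omega$,
\[
|F_N(\zeta,E)-N^3L_N(E)|\le2N^{11/4}\qquad\text{for all }E\in\hat\Sigma\text{ and }|\zeta|\le e^{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite[Theorem~2]{H} states that a sum of $m$ independent random variables with values in $[0,B]$ deviates from its mean by $s>0$ or more with probability at most $2\exp(-2s^2/(mB^2))$. We apply it with $m=N^2$ and $B=N\log\Gamma$. For fixed $\zeta$ and $E\in\hat\Sigma$, this gives
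\[
\mu\big\{\omega:|F_N(\zeta,E)-N^3L_N(E)|\ge N^{11/4}\big\}\le2\exp\big(-2N^{3/2}/\log^2\Gamma\big).
\]
On $\hat\Sigma$ we have $\|\partial_EM_N^E\|\le N\Gamma^{N-1}$ and $\|M_N^E\|\ge1$. Hence $F_N(\zeta,\cdot)-N^3L_N$ is Lipschitz there with constant $2N^3\Gamma^N$. It therefore suffices to exclude the event above for $E$ in a grid of mesh at most $(2N^3\Gamma^N)^{-1}$ and for $|\zeta|\le e^{\sqrt N}$. This involves $e^{O(N)}$ pairs $(\zeta,E)$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Reflecting both $\omega$ and $u$ by $j\mapsto-1-j$ preserves $\mu$ and replaces $\vec u_j$ by $\vec u_{-j}$ with its two coordinates exchanged. So it is enough to treat $n>0$. Let $\omega$ satisfy Lemmas~\ref{l:mono} and~\ref{l:blocks}, and take $C_\omega$ so large that the latter applies to all $N\ge C_\omega$. Implicit constants below depend only on $\omega$ and $\widetilde\mu$.

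Let $[a,b)$ be one of the $N^2$ blocks in the definition of $F_N(\zeta,E)$. Since $|\zeta|\le e^{\sqrt N}$, Lemma~\ref{l:mono} gives $r_b\le e^{O(\sqrt N)}\min_{a\le j\le b}r_j$. By Lemma~\ref{l:order},
\[
\log\|M^E_{[a,b)}\|\le\log(r_a/r_b)+O(\sqrt N).
\]
Summing over the blocks yields the last inequality in
\[
\log\frac{r_\zeta}{r_{\zeta+N^3}}
\le\log\|M^E_{N^3}(T^\zeta\omega)\|
\le F_N(\zeta,E)
\le\log\frac{r_\zeta}{r_{\zeta+N^3}}+O(N^{5/2}).
\]
The first inequality holds because $\|M^{-1}\|=\|M\|$, and the second by submultiplicativity. By Lemma~\ref{l:blocks}, each of these quantities equals $N^3L_N(E)+O(N^{11/4})$. Since $0\le n-N^3=O(N^2)$, passing from $N^3$ steps to $n$ steps adds only an error $O(N^2)$. Enlarging $C_\omega$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
By the proof of Theorem~\ref{t:main}, for almost every $\omega$ each generalized eigenfunction is an eigenfunction. Let $|n|\to\infty$ in Theorem~\ref{t:profile}, and use $L_N(E)\to L(E)$. Moving the base point from $\zeta$ to $0$ changes the logarithms by a bounded amount.
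\end{proof}

\begin{corollary}[semi-uniformly localized eigenfunctions]\label{c:sule}
For almost every $\omega$ and every $\epsilon>0$ there is $C_{\omega,\epsilon}$ such that every eigenfunction with eigenvalue $E$ and center $\zeta$ satisfies
\[
r_{\zeta+n}\le C_{\omega,\epsilon}\,e^{C\log^6(1+|\zeta|)}\,e^{-(L(E)-\epsilon)|n|}\,r_\zeta,\qquad n\in\Z.
\]
\end{corollary}

\begin{proof}
For those $n$ to which Theorem~\ref{t:profile} applies, use $L_N\ge L$ and the fact that $C_\omega|n|^{11/12}-\epsilon|n|$ is bounded above. The remaining $n$ satisfy $|n|\le(1+C_\omega+\log^2(1+|\zeta|))^3$. For these, use $r_{\zeta+n}\le r_\zeta$ and $L(E)\le\log\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DL}]
We have already seen that $\gamma>0$. Let $\omega$ satisfy Theorem~\ref{t:main} and Corollary~\ref{c:sule}, and choose $\theta>0$ with $2\theta\le\epsilon$ and $\beta+3\theta<\gamma$. Take an orthonormal basis of real eigenfunctions, and choose a center for each. By Corollary~\ref{c:sule}, there is $A=A(\omega,\beta,\theta)$ such that a basis vector $u$ with center $\zeta$ satisfies
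\[
|u(x)|\le A\,e^{\theta|\zeta|}\,e^{-(\beta+3\theta)|x-\zeta|}\,r_\zeta,\qquad x\in\Z.
\]
By Bessel's inequality, the sum of $r_\zeta^2=u(\zeta)^2+u(\zeta-1)^2$ over the basis vectors with a given center $\zeta$ is at most $2$. Therefore, for every $t\in\R$,
\begin{align*}
|\langle\delta_n,e^{-itH_\omega}\delta_m\rangle|
\le\sum_u|u(n)u(m)|
&\le2A^2\sum_{\zeta\in\Z}e^{2\theta|\zeta|}\,e^{-(\beta+3\theta)(|n-\zeta|+|m-\zeta|)}\\
&\le2A^2\,e^{2\theta|m|}\,e^{-\beta|n-m|}\sum_{\zeta\in\Z}e^{-\theta|m-\zeta|}.
\end{align*}
The last sum is finite and does not depend on $m$.
\end{proof}

\end{document}
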